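\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{A short proof of the quantitative soliton resolution for the 5D focusing energy-critical wave equation in the radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~Shen proved a quantitative soliton resolution theorem for radial global solutions of the focusing energy-critical wave equation in dimension five, assuming no bound on the energy norm. His proof classifies the non-radiative solutions and studies one of them near the origin with the help of numerical computations. We give a short, self-contained proof of the full theorem with no numerical input. It rests on two observations. A bound on the energy norm at one time controls all time averages of that norm around this time. A non-stationary non-radiative solution resembles, for large $t$, a ground state of scale $t^{2/3}$, and the virial identity forbids this.
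\end{abstract}

\section{Introduction}

\subsection{Background}

This paper concerns radial solutions of
\[
 \left\{\begin{array}{ll} \partial_t^2 u-\Delta u=F(u):=|u|^{4/3}u, & (x,t)\in\Rm^5\times\Rm;\\
 \vec u(0)\in\Hc:=\dot H^1\times L^2(\Rm^5), & \end{array}\right.\qquad\hbox{(CP1)}
\]
where $\vec u=(u,u_t)$. The flow commutes with the dilations $u\mapsto\lambda^{-3/2}u(x/\lambda,t/\lambda)$ and conserves
\[
 E=\int_{\Rm^5}\Big(\frac12|\nabla_{t,x}u|^2-\frac3{10}|u|^{10/3}\Big)\dd x .
\]
The nonzero radial stationary solutions are the ground states, or bubbles, $\pm W_\lambda$:
\[
 W_\lambda(x)=\lambda^{-3/2}W(x/\lambda),\qquad W(x)=\big(1+|x|^2/15\big)^{-3/2}.
\]
We write $E_W=E(W,0)$, so that $\int|\nabla W|^2=\int W^{10/3}=5E_W$. A solution is called global if it exists for all $t\ge0$.

\paragraph{Soliton resolution}
The soliton resolution says that a radial global solution splits, for large times, into bubbles of separated scales, a free wave and a vanishing error. Duyckaerts--Kenig--Merle \cite{dkm3d} proved it in dimension three. In dimension five it was obtained along a sequence of times by Rodriguez \cite{rodriguez}, and for all times by Duyckaerts--Kenig--Merle \cite{dkmodd} and by Jendrej--Lawrie \cite{jl}. These papers cover other dimensions as well. Both \cite{dkmodd} and \cite{jl} assume that the solution is bounded in $\Hc$, and both combine a sequential resolution with a modulation analysis near sums of bubbles. Among recent preprints, Zhang \cite{zhang} excludes radial pure multi-bubbles in dimensions four and five, and Chen--Holmer--S.~Shen \cite{chs} give a non-radial counterexample to the resolution with fixed profiles in dimension five.

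\paragraph{Quantitative resolution}
R.~Shen found a stronger form of the resolution, first in dimension three \cite{shen3d} and then in dimension five \cite{shen5d}. It needs no bound in $\Hc$, its constants are uniform in the solution, and it describes the intermediate states as well as the final one. Our purpose is to simplify the proof of the five-dimensional theorem. The only earlier proof we know is the one in \cite{shen5d}.

\subsection{Main idea and result}

\paragraph{Radiation profile}
The radiation profile of a radial global solution is the function $G_+\in L^2(\Rm)$ such that, for every $A\in\Rm$,
\begin{equation}\label{profile}
 \lim_{t\to+\infty}\int_{t-A}^\infty\Big(|r^2u_t(r,t)-G_+(r-t)|^2+|r^2u_r(r,t)+G_+(r-t)|^2\Big)\dd r=0 .
\end{equation}
We prove its existence in Lemma \ref{radiation}. The heart of the theorem is that $\vec u(t)$ is close to a sum of bubbles and a free wave whenever $G_+$ is small on a long window $(-\ell t,-t/\ell)$.

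\paragraph{The difficulty}
When the radiation is weak, $u$ looks at every scale like a non-radiative solution $U$. In dimension five such a solution satisfies $U_t\approx c\,r^{-3}$ for large $r$, and it is stationary only when $c=0$. To exclude $c\ne0$, Shen shows that $U_t$ fails to be square integrable near the origin at one particular time. This is the step that uses numerical computations. He then turns this singularity into a blow-up of $u$.

\paragraph{Main idea}
We examine $U$ at large times instead. If $c>0$, then $U$ is close to $W_{\lambda(t)}$ with $\lambda(t)$ a multiple of $t^{2/3}$. Formally, the virial identity applied to $W_{\lambda(t)}$ gives $\lambda''\ge0$, while $t^{2/3}$ is concave. The rigorous version is the inequality
\[
 \int\psi(t)^2\|u_t\|_{L^2}^2\dd t\le4\int\psi'(t)^2\big\|x\cdot\nabla u+\tfrac32u\big\|_{L^2}^2\dd t ,
\]
suitably localized in space. Its right side does not see concentration at the origin, provided the energy norm is bounded on average in time. We can therefore treat each scale separately and ignore all smaller bubbles.

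The averaged bound comes from a second observation: if $\|\vec u(t_0)\|_\Hc^2\le B$, then the averages of $\|\vec u(t)\|_\Hc^2$ over intervals centred at $t_0$ are bounded in terms of $B$ and the energy. Weak radiation then improves $B$ to $5E+o(1)$, and a continuity argument bounds the norm at all the relevant times.

\paragraph{Main result}
Let $\|\vec u\|_{\Hc(R)}^2=\int_{|x|>R}|\nabla_{t,x}u|^2\dd x$, and let $\sigma_4=8\pi^2/3$ be the area of $\mathbb S^4$. The following is \cite[Theorem 1.1]{shen5d}, where it is stated for $E_W\le E<E_0$.

\begin{theorem}\label{main}
Let $\kappa,\varepsilon,E_0>0$. There are $\delta>0$ and $\ell,L>1$, depending only on these three numbers, with the following property. Let $u$ be a radial global solution of (CP1) with $0\le E<E_0$, and let $R>0$ satisfy $\|\vec u(0)\|_{\Hc(R)}<\delta$. Then there are times
\[
 \ell R\le a_1<b_1<a_2<\dots<a_m<b_m=+\infty
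\]
and integers $J_1>\dots>J_m\ge0$ for which the following statements hold.
\begin{itemize}
\item[(a)] (Stable periods) For each $k\le m$ there are a free wave $v_k$ and signs $\zeta_{k,1},\dots,\zeta_{k,J_k}$ such that, for every finite $t\in[a_k,b_k]$,
\[
 \Big\|\vec u(t)-\sum_{j=1}^{J_k}\zeta_{k,j}\big(W_{\lambda_{k,j}(t)},0\big)-\vec v_k(t)\Big\|_\Hc\le\varepsilon
\]
with scales $\lambda_{k,1}(t)>\dots>\lambda_{k,J_k}(t)>0$ obeying $\lambda_{k,1}(t)\le\kappa t$ and $\lambda_{k,j+1}(t)\le\kappa\lambda_{k,j}(t)$. Moreover
\[
 \|v_k\|_{L^{7/3}L^{14/3}([a_k,\infty)\times\Rm^5)}\le\varepsilon,\qquad
 \sup_{t\ge a_k/\ell}\|\nabla_{t,x}v_k(t)\|_{L^2(|x|<t-a_k/\ell)}\le\varepsilon .
\]
\item[(b)] (Radiation and collision periods) For $k\le m$ one has $\sigma_4\|G_+\|^2_{L^2(-b_k,-a_k)}\le\varepsilon^2$. For $k<m$ one has $a_{k+1}\le Lb_k$ and
\[
 \inf_{t\in[b_k,a_{k+1}]}\|G_+\|_{L^2(-\ell t,-t/\ell)}\ge\delta,\qquad
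 \Big|\sigma_4\|G_+\|^2_{L^2(-a_{k+1},-b_k)}-(J_k-J_{k+1})E_W\Big|\le\varepsilon^2 .
\]
\item[(c)] (Preparation period) $a_1\le LR$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{shen5d}, the profile of $v_k$ is $G_+\mathbf 1_{(-b_k,\infty)}$. In particular $v_m$ does not depend on $\kappa$ or $\varepsilon$. Thus the theorem contains the boundedness of $\vec u$ in $\Hc$ and the usual soliton resolution.
\end{remark}

\begin{remark}
The only results we quote are the classical ones listed in Section \ref{prelim}. We use no classification of non-radiative solutions, no perturbation theory around sums of bubbles, no nonlinear profile decomposition and no modulation analysis. There are two costs. The constants $\delta,\ell,L$ come from a compactness argument and are not explicit. Also, we do not recover the description of non-radiative solutions near the origin, which is a separate result of \cite{shen5d}.
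\end{remark}

\begin{remark}[Sources of the ideas]
The reduction to a statement about a single time, the continuity argument for the norm and the use of two thresholds in Section \ref{final} follow \cite{shen3d,shen5d}. The exponent $2/3$ appears in \cite[Section 4]{shen5d}. A conflict between the tail of a non-radiative solution and the motion of the largest bubble also underlies \cite{dkmodd}, where it is derived from modulation equations, and the virial identity drives the no-return argument of \cite{jl}. The variables $\alpha,\beta$ of Lemma \ref{linear} are those of Kenig--Lawrie--Schlag \cite{kls}. Lemmas \ref{number} and \ref{stationary} are versions of results in \cite{dkmdecay,cdkm,shen5d}. Lemma \ref{average} applies the test function method \cite{mp} to Levine's identity \cite{levine}, which is used in \cite{dkm3d,shen5d} to bound the norm at some times. Radiation fields are constructed along characteristics in \cite{shenchar}, for example. The extraction of bubbles is the standard one \cite{struwe}, and the use of two virial identities to remove the remainder is due to Jia--Kenig \cite{jk}. What we believe to be new is the proof of Proposition \ref{liouville} and its combination with Corollary \ref{centred}.
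\end{remark}

\paragraph{Structure of this work}
Section \ref{prelim} collects notation and classical facts. Section \ref{nonrad} proves a Liouville theorem for non-radiative solutions. Section \ref{global} gives the averaged bounds and constructs $G_+$. Section \ref{weak} proves the resolution at a time of weak radiation, and Section \ref{final} deduces Theorem \ref{main}.

\section{Preliminary results}\label{prelim}

\subsection{Notation and local theory}

All functions are radial. We write $r=|x|$ and $\partial=(\partial_t,\partial_r)$, and $\iint$ denotes integration against ${\rm d}x\dd t$. To a function $u$ we attach
\[
 \phi=r^{3/2}u,\quad w=r^2u,\quad\Lambda u=ru_r+\tfrac32u,\quad N(t)=\|\vec u(t)\|_\Hc^2,\quad P(t)=\int|u(t)|^{10/3}\dd x .
\]
Thus $E=\frac12N-\frac3{10}P$. With $y=\log r$ one has $\int_\rho^\infty u_r^2r^4\dd r=\frac32\phi(\rho)^2+\int_{\log\rho}^\infty(\phi_y^2+\frac94\phi^2)\dd y$. Hence
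\begin{equation}\label{hardy}
 \sup_{r>\rho}\phi^2+\int_{|x|>\rho}\frac{u^2}{r^2}\dd x\lesssim\|\vec u\|^2_{\Hc(\rho)},\qquad
 \int_{|x|>\rho}|u|^{10/3}\dd x\lesssim\sup_{r>\rho}|\phi|^{4/3}\,\|\vec u\|^2_{\Hc(\rho)}
\end{equation}
for $\rho\ge0$. Also $|\phi|^{8/3}\lesssim\int|\phi|^{5/3}|\phi_y|\dd y\lesssim(PN)^{1/2}$. If $E\ge0$, then $P\le\frac53N$, and so
\begin{equation}\label{gn}
 \sup_{r>0}|\phi(r,t)|^{8/3}\lesssim N(t).
\end{equation}

We use the local theory of (CP1) and finite speed of propagation, see \cite{km}. In particular there is $\delta_0>0$ such that data of norm at most $\delta_0$ give a solution on $\Rm$ whose norm stays below twice the initial norm. Replacing the data $(u_0,u_1)$ by $(u_0(R),0)$ in $|x|<R$, we get
\begin{equation}\label{small}
 \|\vec u(0)\|_{\Hc(R)}\le\delta_0\quad\Longrightarrow\quad\|\vec u(t)\|_{\Hc(R+|t|)}\le2\|\vec u(0)\|_{\Hc(R)} .
\end{equation}
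For data of any size we have the linear energy inequality outside a cone:
\begin{equation}\label{cone}
 \|\vec u(t)\|_{\Hc(\rho+|t|)}\le\|\vec u(0)\|_{\Hc(\rho)}+\Big|\int_0^t\|F(u(t'))\|_{L^2(|x|>\rho+|t'|)}\dd t'\Big| .
\end{equation}

\subsection{Free waves}

The radial free wave with radiation profile $G\in L^2(\Rm)$ is (see \cite{lsw})
\[
 v(r,t)=-\frac1{r^3}\int_{-t-r}^{r-t}(s+t)G(s)\dd s,\qquad\text{and}\qquad\|\vec v(t)\|_\Hc^2=2\sigma_4\|G\|_{L^2}^2 .
\]
It obeys the Strichartz estimate $\|v\|_{L^{7/3}L^{14/3}(\Rm\times\Rm^5)}\lesssim\|G\|_{L^2}$, see \cite{gv}. If $G$ is supported in $[-\rho,\rho]$ and $t\ge\rho$, the formula shows that $v(r,t)=0$ for $r\le t-\rho$, and that
\begin{equation}\label{free}
 r|v|+|r^2v_t-G(r-t)|+|r^2v_r+G(r-t)|\lesssim r^{-1}\|G\|_{L^1}\lesssim r^{-1}\rho^{1/2}\|G\|_{L^2}.
\end{equation}

\subsection{Characteristic lines and virial identities}

In the region $r>0$, equation (CP1) reads
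\begin{equation}\label{oned}
 (\partial_t\pm\partial_r)(w_t\mp w_r)=-r^{-3/2}g(\phi),\qquad g(z)=2z-F(z).
\end{equation}
The integrals of the source over the two rays that leave $(r,t)$ in the direction of increasing radius are denoted by
\[
 I_\pm[\phi](r,t)=\int_0^\infty(r+\tau)^{-3/2}g\big(\phi(r+\tau,t\pm\tau)\big)\dd\tau .
\]

Let $q(u)=\frac12u_t^2+\frac12u_r^2+\frac3{2r}uu_r+\frac3{10}|u|^{10/3}$. A solution satisfies
\[
 \tfrac12(\partial_t^2-\Delta)(u^2)=u_t^2-u_r^2+|u|^{10/3},\qquad\partial_r\big(r^5q(u)\big)-\partial_t\big(r^4u_t\Lambda u\big)=r^4u_t^2 .
\]
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\Psi=\psi(t)\chi(r/\rho)$, with $\psi$ smooth and compactly supported in the lifespan, we obtain the virial identities
\begin{align}
 \iint\Psi\big(u_t^2-u_r^2+|u|^{10/3}\big)&=\frac12\iint u^2(\partial_t^2-\Delta)\Psi,\label{v1}\\
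 \iint\Psi u_t^2&=\iint\big(\Psi_tu_t\Lambda u-r\Psi_r\,q(u)\big).\label{v2}
\end{align}
For finite-energy solutions they are justified by mollifying in $t$ away from $r=0$ and then removing a cut-off at the origin by means of \eqref{hardy}. We use \eqref{v2} with $\psi^2$ in place of $\psi$, together with $|2\psi\psi'u_t\Lambda u|\le\frac12\psi^2u_t^2+2\psi'^2|\Lambda u|^2$. This gives, with an absolute constant $C_0$,
\begin{equation}\label{cacc}
 \iint_{|x|<\rho}\psi^2u_t^2\le4\iint_{|x|<2\rho}\psi'^2|\Lambda u|^2+C_0\iint_{\rho<|x|<2\rho}\psi^2|q(u)| .
\end{equation}

\section{Non-radiative solutions}\label{nonrad}

For $\rho>0$ and $\theta\ge1$ we define sectors and cones by
\[
 S(\rho,\theta)=\{(r,t):r\ge\rho,\ |t|\le\theta r\},\qquad\Gamma(r,t)=\{(r',t'):|t'-t|\le r'-r\}.
\]
A sector contains the cone $\Gamma(r,t)$ of each of its points. We use a pointwise definition of non-radiative solutions, which asks nothing at $r=0$.

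\begin{definition}
A function $U\in C^1((0,\infty)\times\Rm)$ is a \emph{non-radiative solution} if it solves $\partial_t^2U-\Delta U=F(U)$ in the sense of distributions in $r>0$, and $r^{3/2}|U|+r^{5/2}|\partial U|$ is bounded on every sector.
\end{definition}

This class contains $0$ and $\pm W_\lambda$ and is invariant under time translations. The goal of this section is the following Liouville theorem.

\begin{proposition}\label{liouville}
Let $U$ be a non-radiative solution with $\vec U(0)\in\Hc$. Suppose that $U$ satisfies \eqref{cacc} for all $\rho>0$ and $\psi\in C_c^\infty(\Rm)$, and that
\begin{equation}\label{avU}
 \iint_{0<t<T}\Big(U_r^2+\frac{U^2}{r^2}\Big)=O(T)\qquad\text{as }T\to\infty .
\end{equation}
Then $U=0$ or $U=\pm W_\lambda$ for some $\lambda>0$.
\end{proposition}

In this section constants may depend on $U$ and on the sector under consideration.

\subsection{Two estimates along characteristics}

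Let $U$ be non-radiative, with $\phi=r^{3/2}U$ and $w=r^2U$. Put $\mu(\rho,\theta)=\sup_{S(\rho,\theta)}|\phi|$.

\begin{lemma}\label{aperture}
Fix $\rho_0>0$ and $\theta_0\ge1$. For $\rho\ge\rho_0$ and $1\le\theta\le\theta_0$ we have
\[
 |\partial w|\lesssim r^{-1/2}\mu(\rho,\theta)\ \text{ in }S(\rho,\theta),\qquad\mu(\rho,\theta)\lesssim\mu(\rho,1).
\]
\end{lemma}

\begin{proof}
Since $\partial w\to0$ along rays, \eqref{oned} gives $w_t\mp w_r=\pm I_\pm[\phi]$. On $S(\rho_0,\theta_0)$ we have $|g(\phi)|\lesssim|\phi|$, and the first bound follows. It implies $|\frac{\rm d}{{\rm d}\theta}\phi(r,\pm\theta r)|=r^{1/2}|w_t|\lesssim\mu(\rho,\theta)$ for $r\ge\rho$. Hence $\mu(\rho,\theta)\le\mu(\rho,1)+C\int_1^\theta\mu(\rho,\theta')\dd\theta'$, and Gronwall's inequality gives the second bound.
\end{proof}

The next lemma removes the linear part of $g$ from the source.

\begin{lemma}\label{linear}
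Let $U,\tilde U$ be non-radiative solutions. Put $V=U-\tilde U$, $f=F(U)-F(\tilde U)$ and
\[
 \alpha=r^3V,\qquad\beta=r\int_r^\infty r'V_t(r',t)\dd r' .
\]
Suppose that $|f(r',t')|\le M(r')$ in $\Gamma(r,t)$. Then at the point $(r,t)$
\begin{equation}\label{lin1}
 |\partial\beta|+r^{-1}\big(|\alpha_r|+|\alpha_t-\beta|\big)\lesssim\int_r^\infty r'^2M(r')\dd r' .
\end{equation}
If in addition $\beta(r',t)\to c$ as $r'\to\infty$, then
\begin{equation}\label{lin2}
 |\partial(\alpha-ct)|\lesssim\int_r^\infty r'^3M(r')\dd r' .
\end{equation}
The implicit constants are absolute.
\end{lemma}

\begin{proof}
We have $rV_{tt}=\partial_r(rV_r+3V)+rf$ and $rV_r+3V=r^{-2}\alpha_r$. Therefore, in the sense of distributions,
\[
 \beta_r=\frac{\beta-\alpha_t}r,\qquad\beta_t=-\frac{\alpha_r}r+r\int_r^\infty r'f\dd r' .
\]
The right sides are continuous, so $\beta\in C^1$. The first identity says that $\alpha_t=\beta-r\beta_r$, whence $\partial_t(\alpha_r/r)=-\beta_{rr}$. It follows that $z_\pm=-\beta_r\pm\alpha_r/r$ satisfy
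\[
 (\partial_t\mp\partial_r)z_\pm=r^2f-\int_r^\infty r'f\dd r' .
\]
Moreover $z_\pm=O(r^{-1/2})$ in sectors. Integrating from infinity along the two edges of $\Gamma(r,t)$, we get $|z_\pm(r,t)|\le2\int_r^\infty r'^2M\dd r'$. Together with the formulas for $\beta_r$ and $\beta_t$ this is \eqref{lin1}. Integrating the bound for $\beta_r$ over $(r,\infty)$ gives $|\beta-c|\lesssim\int_r^\infty r'^3M\dd r'$, and \eqref{lin2} follows.
\end{proof}

\subsection{The asymptotic number}

From now on $U$ is a non-radiative solution with $\vec U(0)\in\Hc$.

\begin{lemma}\label{number}
Let $\alpha,\beta$ be as in Lemma \ref{linear} with $\tilde U=0$. There is $c\in\Rm$ such that, as $r\to\infty$ and uniformly in every sector,
\[
 \phi=O(r^{-1/3}),\qquad\beta\to c,\qquad\partial(r^3U-ct)\to0,\qquad r^3U-ct=o(r).
\]
\end{lemma}

\begin{proof}
For large $R$, in the region $r>R+|t|$ the function $U$ coincides with the small solution of (CP1) that has the same data in $r>R$. This is uniqueness for the one-dimensional equation \eqref{oned}, and it follows from d'Alembert's formula since $g$ is locally Lipschitz. By \eqref{hardy} and \eqref{small}, $|\phi|\lesssim\|\vec U(0)\|_{\Hc(R)}$ in that region. As $|\phi_t|\lesssim1/r$ in $S(1,1)$, we obtain
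\[
 \mu(\rho,1)\lesssim\|\vec U(0)\|_{\Hc(R)}+R/\rho,\qquad\rho\ge R .
\]
Fix $\theta$ and write $\mu(\rho)=\mu(\rho,\theta)$. By Lemma \ref{aperture}, $\mu(\rho)\to0$ as $\rho\to\infty$.

Let $\rho\ge1$. In $S(\rho,\theta)$, estimate \eqref{lin1} gives
\begin{equation}\label{super}
 |\partial\beta|+r^{-1}\big(|\alpha_r|+|\alpha_t-\beta|\big)\lesssim r^{-1/2}\mu(\rho)^{7/3}.
\end{equation}
Also $|\alpha(\rho,0)|\le\rho^{3/2}\mu(\rho)$, and $|\beta(\rho,0)|\lesssim\rho^{1/2}\mu(\rho)$ by Lemma \ref{aperture}. We integrate \eqref{super} from $(\rho,0)$ to $(r,0)$ and then to $(r,t)$, first for $\beta$ and then for $\alpha$. This yields
\[
 |\beta|+r^{-1}|\alpha|\lesssim\rho^{1/2}\mu(\rho)+r^{1/2}\mu(\rho)^{7/3}\qquad\text{in }S(\rho,\theta).
\]
Since $\phi=r^{-3/2}\alpha$, we get $\mu(A\rho)\le C\big(A^{-1/2}+\mu(\rho)^{4/3}\big)\mu(\rho)$ for all $A>1$. Fix $A$ with $2CA^{-1/2}\le A^{-1/3}$. Then $\mu(A\rho)\le A^{-1/3}\mu(\rho)$ for large $\rho$, and so $\mu(\rho)=O(\rho^{-1/3})$.

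With $\rho=r$, the right side of \eqref{super} is now $O(r^{-23/18})$. Thus $c=\lim_{r\to\infty}\beta(r,0)$ exists, and $|\beta-c|+|\partial(\alpha-ct)|=O(r^{-5/18})$ in the sector. One more integration gives the last claim.
\end{proof}

\begin{lemma}\label{stationary}
If $c=0$, then $U=0$ or $U=\pm W_\lambda$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{linear} with $\tilde U$ any time translate of $U$, and fix a sector $S(\rho,\theta)$. By Lemma \ref{number}, the functions $\alpha,\beta$ attached to $V=U-\tilde U$ tend to zero as $r\to\infty$ in this sector. In particular $d(r)=\sup_{|t|\le\theta r}|\alpha(r,t)|$ is bounded for $r\ge\rho$. The decay of $\phi$ gives $|f|\lesssim r^{-5-4/9}d(r)$. Integrating \eqref{lin2} in $r$ from infinity, we find
\[
 d(r)\lesssim\int_r^\infty r'^{-13/9}d(r')\dd r',\qquad r\ge\rho .
\]
By Gronwall's inequality $d=0$. Hence $U$ does not depend on $t$.

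In the variable $y=\log r$ we now have $\phi_{yy}=\frac94\phi-F(\phi)$. By Lemmas \ref{aperture} and \ref{number}, $\phi$ and $\phi_y$ tend to zero as $y\to\infty$. Therefore $\phi_y^2=\frac94\phi^2-\frac35|\phi|^{10/3}$. In the phase plane this curve consists of the origin and the two orbits of $\pm r^{3/2}W$.
\end{proof}

\subsection{Time evolution and the Liouville theorem}

\begin{lemma}\label{growth}
Suppose $c>0$ and let $\lambda(T)=(cT)^{2/3}/15$. For every $\nu>0$, as $T\to+\infty$,
\[
 \sup_{\nu T^{2/3}\le r\le T}r^3\Big(|U(r,T)-W_{\lambda(T)}(r)|+|\Lambda U(r,T)-\Lambda W_{\lambda(T)}(r)|\Big)=o(T).
\]
\end{lemma}

\begin{proof}
Let $r_0=\nu T^{2/3}$. We apply Lemma \ref{linear} in the cone $\Gamma=\Gamma(r_0,T)$ with the stationary solution $\tilde U=W_{\lambda(T)}$. The function $\beta$ is the same as in Lemma \ref{number}, so it tends to $c$. Note that
\[
 r^3\tilde U=cT\big(1+15\lambda(T)^2/r^2\big)^{-3/2}.
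\]
Put
\[
 \gamma=r^3V-c(t-T)=(r^3U-ct)+(cT-r^3\tilde U),\qquad d(r)=\sup_{|t-T|\le r-r_0}|\gamma(r,t)| .
\]
The part $r\ge T$ of $\Gamma$ lies in $S(T,2)$. By Lemma \ref{number}, $d(T)=o(T)$. In that part we also have $|U|+\tilde U\lesssim r^{-2}$, hence $|f|\lesssim r^{-14/3}$.

Let $r_1\in[r_0,T]$ be such that $d\le T$ on $[r_1,T]$. In the part $r_1\le r\le T$ of $\Gamma$ we then have $r^3|V|\le d(r)+cr$ and $|U|+\tilde U\lesssim Tr^{-3}$. Hence $|f|\lesssim T^{4/3}r^{-7}(d(r)+r)$ there, and \eqref{lin2} gives
\begin{equation}\label{dgamma}
 |\partial\gamma(r,t)|\lesssim T^{4/3}r^{-2}+T^{4/3}\int_r^Tr'^{-4}d(r')\dd r' .
\end{equation}
The first term absorbs the contribution $O(T^{-2/3})$ of $r'\ge T$. Integrating from $r$ to $T$ at fixed $t$, we get
\[
 d(r)\le d(T)+C\nu^{-1}T^{2/3}+CT^{4/3}\int_r^Tr'^{-3}d(r')\dd r',\qquad r_1\le r\le T .
\]
Since $T^{4/3}\int_{r_0}^\infty r^{-3}\dd r\le\nu^{-2}$, Gronwall's inequality yields
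\[
 \sup_{[r_1,T]}d\le e^{C/\nu^2}\big(d(T)+C\nu^{-1}T^{2/3}\big)=o(T),
\]
uniformly in $r_1$. As $d$ is continuous, we may take $r_1=r_0$ for large $T$. Then \eqref{dgamma} gives $r|\gamma_r|=o(T)$ for $r_0\le r\le T$. At $t=T$ we have $r^3V=\gamma$ and $r^3\Lambda V=r\gamma_r-\frac32\gamma$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{liouville}]
By Lemma \ref{stationary} and the symmetry $U\mapsto-U$, it suffices to exclude $c>0$. Fix $\psi\in C_c^\infty((2,\infty))$ and use \eqref{cacc} with $\rho=T$ and the test function $\psi(t/T)$. In the last integral of \eqref{cacc} we have $|U|\lesssim T^{-2}$ and $|\partial U|\lesssim T^{-3}$ by Lemma \ref{number}. So $q(U)=O(T^{-6})$, and this integral is $O(1)$. In terms of
\[
 U^T(x,t)=T\,U(T^{2/3}x,Tt),
\]
the inequality becomes, after division by $T^{1/3}$,
\begin{equation}\label{scaled}
 \iint_{|x|<T^{1/3}}\psi^2|\partial_tU^T|^2\le4\iint_{|x|<2T^{1/3}}\psi'^2|\Lambda U^T|^2+O(T^{-1/3}).
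\end{equation}

Let $Z(x,t)=W_{\lambda(t)}(x)$. By Lemma \ref{growth}, for each $\nu>0$,
\[
 |U^T-Z|+|\Lambda U^T-\Lambda Z|\le o(1)\,r^{-3}\qquad\text{for }\nu\le r\le2T^{1/3},\ t\in\operatorname{supp}\psi .
\]
The function $r^{-3}$ is square integrable on $|x|>\nu$. By \eqref{avU}, the region $|x|<\nu$ contributes $O(\nu^2)$ to the right side of \eqref{scaled}, uniformly for large $T$. Hence the right side converges to $4\iint\psi'^2|\Lambda Z|^2$. On the left, $\psi\,\partial_tU^T\to\psi Z_t$ as distributions in $r>0$. By weak lower semicontinuity,
\[
 \iint\psi^2Z_t^2\le4\iint\psi'^2|\Lambda Z|^2 .
\]
Now $Z_t=-\frac2{3t}\Lambda Z$, and $\|\Lambda Z(t)\|_{L^2}^2=\lambda(t)^2\|\Lambda W\|_{L^2}^2$ is a finite positive multiple of $t^{4/3}$. Therefore
\[
 \int\psi^2t^{-2/3}\dd t\le9\int\psi'^2t^{4/3}\dd t .
\]
This is Hardy's inequality with the constant $9$, whereas the best constant is $36$. Indeed, the substitution $\psi(t)=t^{-1/6}\xi(\log t)$ turns it into
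\[
 \int\xi^2\le9\int\xi'^2+\frac14\int\xi^2\qquad\text{for all }\xi\in C_c^\infty((1,\infty)).
\]
This fails if a nonzero $\xi$ is replaced by $\xi(\cdot/A)$ with $A$ large.
\end{proof}

\section{Energy norm and radiation of global solutions}\label{global}

From now on $E_0$ is fixed, and constants may depend on it.

\subsection{Averages of the energy norm}

\begin{lemma}\label{average}
For every $B>0$ there is $C=C(B,E_0)$ with the following property. If $u$ is a radial solution on $[t_0-2T,t_0+2T]$ with $E<E_0$ and $\|\vec u(t_0)\|^2_{\Hc(4T)}\le B$, then
\[
 \int_{t_0-T}^{t_0+T}N(t)\dd t\le CT .
\]
\end{lemma}

\begin{proof}
We may assume that $t_0=0$ and $T=1$. For $\rho\ge4$ let $Y(t)=\|\vec u(t)\|_{\Hc(\rho+|t|)}$. By \eqref{hardy}, $\|F(u(t))\|_{L^2(|x|>\rho+|t|)}\lesssim\rho^{-1}Y(t)^{7/3}$. If $\rho=\rho(B)$ is large, \eqref{cone} and a continuity argument give $Y^2\le2B$ on $[-2,2]$.

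Take $\psi=\psi_0^5$, where $\psi_0\in C_c^\infty((-2,2))$ is nonnegative and equals $1$ on $[-1,1]$. Then $|\psi''|\lesssim\psi^{3/5}$. We use \eqref{v1} with $\Psi=\psi(t)\chi(r/(\rho+2))$. By \eqref{hardy}, the integrals of $|\nabla_{t,x}u|^2$, $u^2/r^2$ and $|u|^{10/3}$ over $|x|>\rho+2$ are bounded in terms of $B$. Moreover
\[
 \int_{\Rm^5}\big(u_t^2-u_r^2+|u|^{10/3}\big)\dd x\ge\frac12N+\frac1{10}P-3E,\qquad\int_{|x|<2\rho+4}u^2\dd x\le CP^{3/5}.
\]
Hence
\[
 \int\psi\Big(\frac12N+\frac1{10}P\Big)\dd t\le C+C\int_{-2}^2(\psi P)^{3/5}\dd t .
\]
By Young's inequality the last term is at most $C+\frac1{10}\int\psi P\dd t$.
\end{proof}

In the rest of this section $u$ is a radial global solution with $0\le E<E_0$, and $R>0$ satisfies $\|\vec u(0)\|_{\Hc(R)}\le\delta_0$. We set $N^\flat=N\mathbf 1_{[R,\infty)}$.

\begin{corollary}\label{centred}
The estimate
\begin{equation}\label{max}
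 \int_{t_0-T}^{t_0+T}N^\flat(t)\dd t\le KT\qquad\text{for all }T>0
\end{equation}
holds at $t_0=0$ with a constant $K=K_0(E_0)$. It holds at every $t_0>0$ such that $N(t_0)\le B$ with a constant $K=K(B,E_0)$.
\end{corollary}

\begin{proof}
For $t_1\ge R$ we have $\|\vec u(t_1)\|_{\Hc(2t_1)}\le2\delta_0$ by \eqref{small}. Lemma \ref{average} with $T=t_1/2$ gives $\int_{t_1}^{3t_1/2}N\dd t\lesssim t_1$. Summing over $t_1=(3/2)^jR$ proves the first claim. The second follows from Lemma \ref{average} if $T\le t_0/2$, and from the first claim if $T>t_0/2$.
\end{proof}

\subsection{Extraction of the radiation}

We extend $u$ by zero to $t<0$. At every point with $r+t\ge3R$ we have
\[
 |g(\phi(r,t))|\lesssim1+N^\flat(t).
\]
For $t\ge R$ this follows from \eqref{gn}, because $7/3<8/3$. For $0\le t<R$ we have $r\ge t+R$, and it follows from \eqref{hardy} and \eqref{small}.

Suppose that \eqref{max} holds, that $r+t\ge3R$, and that $|t-t_0|\le\theta r$ with $\theta\ge1$. Then $|t\pm\tau-t_0|\le\theta(r+\tau)$ for $\tau\ge0$. Splitting the range of $r+\tau$ dyadically, we obtain
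\begin{equation}\label{tail}
 \int_A^\infty(r+\tau)^{-3/2}\big|g\big(\phi(r+\tau,t\pm\tau)\big)\big|\dd\tau\lesssim(1+\theta K)(r+A)^{-1/2},\qquad A\ge0 .
\end{equation}

\begin{lemma}\label{radiation}
There are $G_+\in L^2(\Rm)$ and $G_-\in L^2(0,\infty)$ such that, for all $t\ge0$ and almost all $r>0$,
\begin{equation}\label{char}
 w_t\mp w_r=2G_\pm(r\mp t)\pm I_\pm[\phi].
\end{equation}
They satisfy $\|G_+\|_{L^2}^2\le K_0$ and $\|G_\pm\|_{L^2(R,\infty)}\lesssim\|\vec u(0)\|_{\Hc(R)}$, and $G_+$ satisfies \eqref{profile}.
\end{lemma}

\begin{proof}
By \eqref{tail} with $t_0=0$, the integrals $I_\pm[\phi]$ converge locally uniformly in $r>0$, $t\ge0$. By \eqref{oned}, $w_t\mp w_r\mp I_\pm[\phi]$ is a function of $r\mp t$. This defines $G_\pm\in L^2_{\rm loc}$. In particular $2G_-=(w_t+w_r)(\cdot,0)$, so the claims about $G_-$ follow from \eqref{hardy}. Since $r^2u_t=w_t$ and $r^2u_r=w_r-2r^{-1/2}\phi$, formula \eqref{char} gives
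\begin{equation}\label{defect}
 |r^2u_t-G_+(r-t)|+|r^2u_r+G_+(r-t)|\le2|G_-(r+t)|+|I_+[\phi]|+|I_-[\phi]|+2r^{-1/2}|\phi| .
\end{equation}

Fix $A\ge R$ and let $t\to\infty$. On the interval $|r-t|\le A$ we have $I_\pm[\phi]=O(t^{-1/2})$ by \eqref{tail}. So $w_r$ is bounded in $L^2$ of this interval. As $\phi(t+A,t)$ is bounded by \eqref{small}, $\phi$ is bounded on the whole interval. Thus the right side of \eqref{defect} tends to zero in $L^2(t-A,t+A)$.

It follows that $2\sigma_4\|G_+\|^2_{L^2(-A,A)}\le\liminf_{t\to\infty}N(t)\le K_0$. By \eqref{small} it also follows that $\|G_+\|_{L^2(R,A)}\lesssim\|\vec u(0)\|_{\Hc(R)}$. Letting $A\to\infty$ gives the two bounds on $G_+$. Finally, by \eqref{small}, the region $r>t+A$ contributes arbitrarily little to \eqref{profile} when $A$ is large, uniformly in $t$. This proves \eqref{profile}.
\end{proof}

\section{Soliton resolution at times of weak radiation}\label{weak}

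Let $v^{[t]}$ denote the free wave with profile $G_+\mathbf 1_{(-t,\infty)}$, and put
\[
 e(t)=E-\sigma_4\|G_+\|^2_{L^2(-t,\infty)} .
\]

\begin{proposition}\label{single}
For every $\eta>0$ there are $\ell>1$ and $\delta>0$, depending only on $\eta$ and $E_0$, with the following property. Let $u$ be a radial global solution with $0\le E<E_0$, and let $t>0$ satisfy
\begin{equation}\label{quiet}
 \|\vec u(0)\|_{\Hc(t/\ell)}\le\delta,\qquad\|G_+\|_{L^2(-\ell t,-t/\ell)}\le\delta .
\end{equation}
Then there are an integer $J\ge0$, signs $\zeta_j$, and scales with $\lambda_1\le\eta t$ and $\lambda_{j+1}\le\eta\lambda_j$, such that
\[
 \Big\|\vec u(t)-\sum_{j=1}^J\zeta_j(W_{\lambda_j},0)-\vec v^{\,[t]}(t)\Big\|_\Hc\le\eta,\qquad|e(t)-JE_W|\le\eta^2 .
\]
\end{proposition}

Suppose that this fails for some $\eta$. After rescaling, there are solutions $u_n$ that satisfy \eqref{quiet} at $t=1$ with $\ell_n\to\infty$ and $\delta_n\to0$, but do not satisfy the conclusion. Quantities attached to $u_n$ carry the index $n$. We apply Section \ref{global} with $R_n=1/\ell_n$. Lemma \ref{radiation} and \eqref{quiet} give
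\begin{equation}\label{Gsmall}
 \|G_{n,-}\|_{L^2(R_n,\infty)}+\|G_{n,+}\|_{L^2((-\ell_n,\infty)\setminus[-R_n,R_n])}\to0,\qquad\|G_{n,+}\|_{L^2}^2\le K_0 .
\end{equation}
The three lemmas below apply to this sequence and to any of its subsequences.

\subsection{Limits at a given scale}

\begin{lemma}\label{limit}
Let $U_n(r,t)=\rho_n^{3/2}u_n(\rho_nr,t_n+\rho_nt)$.
\begin{itemize}
\item[(I)] If $t_n=0$ and $\rho_n=1$, then $U_n$ and $I_\pm[\phi_n]$ tend to zero locally uniformly in $r>0$, $t\ge0$.
\item[(II)] If $t_n\in[1,2]$, $N_n(t_n)$ is bounded and $\rho_n\to0$, then a subsequence of $U_n$ converges locally uniformly in $r>0$ to $0$ or to some $\pm W_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We first treat the two cases together, restricting to $t\ge0$ in case (I). Let $\tilde\phi_n=r^{3/2}U_n$ and $\tilde w_n=r^2U_n$. Formula \eqref{char} becomes
\begin{equation}\label{charn}
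 (\partial_t\mp\partial_r)\tilde w_n=2\tilde G_{n,\pm}(r\mp t)\pm I_\pm[\tilde\phi_n],\qquad\tilde G_{n,\pm}(s)=\rho_n^{1/2}G_{n,\pm}(\rho_ns\mp t_n).
\end{equation}
Fix a compact rectangle in $r>0$. By \eqref{Gsmall}, on the corresponding ranges of $r\mp t$ the functions $\tilde G_{n,\pm}$ are bounded in $L^2$ and tend to zero in $L^1$. In case (II) they tend to zero in $L^2$. By Corollary \ref{centred}, \eqref{max} holds at $t_n$ with $K$ independent of $n$. Hence, for large $n$, $\tilde\phi_n$ satisfies \eqref{tail} at all points of the rectangle with $|t|\le\theta r$.

By \eqref{charn}, $\partial\tilde w_n$ is therefore bounded in $L^2$ on horizontal and on vertical segments of the rectangle. So the $\tilde w_n$ are uniformly H\"older continuous of order $1/2$ there. Moreover $\tilde\phi_n(r,0)=O(1)$ by \eqref{hardy}. By the Arzel\`a--Ascoli theorem, a subsequence of $U_n$ converges locally uniformly to a distributional solution $U$. In case (I), \eqref{small} shows that $U=0$ for $r\ge t$, and we extend $U$ by zero to $t<0$.

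Let $\phi=r^{3/2}U$ and $w=r^2U$. The tails in \eqref{tail} are uniformly small for large $A$, so $I_\pm[\tilde\phi_n]\to I_\pm[\phi]$ locally uniformly. Thus $w_t\mp w_r=\pm I_\pm[\phi]$. It follows that $w\in C^1$ and that $|\partial w|\lesssim(1+\theta K)r^{-1/2}$ for $|t|\le\theta r$. As $\phi(\cdot,0)$ is bounded, integration in $t$ shows that $\phi$ is bounded in sectors. So $U$ is a non-radiative solution.

In case (I) we have $\mu(\rho,1)=0$ for all $\rho>0$, and Lemma \ref{aperture} gives $U=0$. The limit does not depend on the subsequence, which proves (I).

In case (II), \eqref{charn} shows that $\partial U_n(\cdot,t)\to\partial U(\cdot,t)$ in $L^2_{\rm loc}(0,\infty)$, locally uniformly in $t$. The bound on $N_n(t_n)$ gives $\vec U(0)\in\Hc$. Estimates \eqref{hardy} and \eqref{max} give \eqref{avU} by Fatou's lemma. They also give $\iint_{|x|<\nu}\psi'^2|\Lambda U_n|^2=O(\nu^2)$ for each $\psi\in C_c^\infty(\Rm)$, uniformly for large $n$. Hence the right side of \eqref{cacc} for $U_n$ converges to that for $U$, and Fatou's lemma applies to the left side. So $U$ satisfies \eqref{cacc}, and Proposition \ref{liouville} proves (II).
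\end{proof}

\subsection{Radiation and bubbles}

Let $v_n$ be the free wave with profile $G_{n,+}\mathbf 1_{[-R_n,R_n]}$. For large $n$ it vanishes in the region $r\le1/2$, $t\ge1$.

\begin{lemma}\label{outer}
For every $\nu>0$, uniformly in $t\in[1,2]$,
\[
 \|\vec u_n(t)-\vec v_n(t)\|_{\Hc(\nu)}+\sup_{r\ge\nu}|\phi_n(r,t)|\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{free} and \eqref{Gsmall}, the functions $r^2\partial_tv_n-G_{n,+}(r-t)$ and $r^2\partial_rv_n+G_{n,+}(r-t)$ tend to zero in $L^2(0,\infty)$. The same functions with $u_n$ in place of $v_n$ tend to zero in $L^2(\nu,3)$, by \eqref{defect}, \eqref{Gsmall} and Lemma \ref{limit}(I). They also tend to zero in $L^2(3,\infty)$, because $\|\vec u_n(t)\|_{\Hc(3)}\le2\delta_n$ by \eqref{small}. The claim about $\phi_n$ follows from Lemma \ref{limit}(I) for $r\le3$ and from \eqref{hardy} for $r>3$.
\end{proof}

\begin{lemma}\label{bubbles}
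Suppose that $t_n\in[1,2]$ and that $N_n(t_n)$ is bounded. Along a subsequence,
\[
 \vec u_n(t_n)=\sum_{j=1}^J\zeta_j(W_{\lambda_{j,n}},0)+\vec h_n,\qquad\lambda_{1,n}\to0,\quad\lambda_{j+1,n}/\lambda_{j,n}\to0,
\]
with $J\ge0$, $\zeta_j=\pm1$ and
\begin{equation}\label{split}
 N_n(t_n)=5JE_W+\|\vec h_n\|_\Hc^2+o(1),\quad P_n(t_n)=5JE_W+o(1),\quad E_n=JE_W+\tfrac12\|\vec h_n\|_\Hc^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that we have subtracted $J\ge0$ bubbles from $u_n(t_n)$, with scales that tend to zero and whose mutual ratios tend to $0$ or $\infty$. Suppose also that the remainder $h_n$, rescaled to any of these scales, tends weakly to zero in $\dot H^1$. Then the first relation in \eqref{split} holds.

If $\sup_rr^{3/2}|h_n|$ does not tend to zero, pass to a subsequence and choose $\rho_n$ with $\inf_n\rho_n^{3/2}|h_n(\rho_n)|>0$. By Lemma \ref{outer}, $\rho_n\to0$. Weak convergence of radial functions in $\dot H^1$ implies locally uniform convergence in $r>0$, so $|\log(\rho_n/\lambda_{j,n})|\to\infty$ for each $j$. Hence $h_n$ and $u_n(t_n)$ have the same weak limits at the scale $\rho_n$, and these are nonzero. By Lemma \ref{limit}(II), along a subsequence the limit is some $\zeta W_\lambda$. Subtracting $\zeta W_{\lambda\rho_n}$ brings us back to the same situation with $J+1$ bubbles.

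Since $N_n(t_n)$ is bounded, the process stops. Then $\sup_rr^{3/2}|h_n|\to0$, and $h_n\to0$ in $L^{10/3}$ by \eqref{hardy}. The separation of scales now gives the second relation in \eqref{split}, and the third follows from the first two. It remains to order the scales.
\end{proof}

\subsection{Completion of the proof}

\paragraph{Step 1: the norm is bounded}
Let $B=2K_0+5E_0+1$. By Corollary \ref{centred}, $\min_{[1,2]}N_n\le2K_0<B$. If $N_n(t_n)=B$ along a subsequence, with $t_n\in[1,2]$, then \eqref{split} gives $B\le5E_n+o(1)$, which is false. By continuity, $N_n<B$ on $[1,2]$ for large $n$.

\paragraph{Step 2: $N_n-P_n$ is almost constant}
Lemma \ref{bubbles} now applies to every sequence of times in $[1,2]$. Hence the distance from $P_n(t)$ to $5E_W\mathbb Z$ tends to zero uniformly on $[1,2]$. As $P_n$ is continuous, $P_n(t)=P_n(1)+o(1)$. Since $N_n-P_n=2E_n-\frac25P_n$, we get
\begin{equation}\label{const}
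 (N_n-P_n)(t)=(N_n-P_n)(1)+o(1)\qquad\text{uniformly in }t\in[1,2].
\end{equation}

\paragraph{Step 3: the value of the constant}
Take $\Psi=\psi(t)\chi(4r)$ with $\psi\in C_c^\infty((1,2))$ and $\int\psi=1$. Subtracting \eqref{v1} from twice \eqref{v2} gives
\[
 \iint\Psi\big(|\nabla_{t,x}u_n|^2-|u_n|^{10/3}\big)=\iint\Big(2\Psi_t\,\partial_tu_n\,\Lambda u_n-2r\Psi_r\,q(u_n)-\tfrac12u_n^2(\partial_t^2-\Delta)\Psi\Big).
\]
Let $0<\nu<1/4$. On the right, the region $r<\nu$ contributes $O(\nu)$ by Step 1 and \eqref{hardy}. The region $\nu<r<1/2$ contributes $o(1)$ by Lemma \ref{outer}, because $v_n$ vanishes there. So the left side tends to zero. By Lemma \ref{outer} and \eqref{hardy} we also have
\[
 \int(1-\chi(4r))\big(|\nabla_{t,x}u_n|^2-|u_n|^{10/3}\big)\dd x=\|\vec v_n\|_\Hc^2+o(1)
\]
uniformly on $[1,2]$. Adding the two parts and using \eqref{const}, we obtain $(N_n-P_n)(1)=\|\vec v_n\|_\Hc^2+o(1)$.

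\paragraph{Step 4: conclusion}
Apply Lemma \ref{bubbles} with $t_n=1$. By \eqref{split} and Step 3, $\|\vec h_n\|_\Hc^2=\|\vec v_n\|_\Hc^2+o(1)$. The pair $\vec v_n(1)$ is supported in $r\ge1/2$, and $\|\vec h_n-\vec v_n(1)\|_{\Hc(1/2)}\to0$ by Lemma \ref{outer}. So $\langle\vec h_n,\vec v_n(1)\rangle_\Hc=\|\vec v_n\|_\Hc^2+o(1)$. Therefore
\[
 \|\vec h_n-\vec v_n(1)\|_\Hc\to0,\qquad E_n-\tfrac12\|\vec v_n\|_\Hc^2\to JE_W .
\]
By \eqref{Gsmall}, we may replace $v_n$ here by the free wave with profile $G_{n,+}\mathbf 1_{(-1,\infty)}$. So $u_n$ satisfies the conclusion of Proposition \ref{single} for some large $n$. This contradiction proves the proposition.\qed

\section{Proof of main theorem}\label{final}

\paragraph{Choice of constants}
Fix $\eta_1\le\min\{\kappa,\varepsilon/3\}$, smaller than a suitable absolute constant, and let $(\ell_1,\delta_1)$ be given by Proposition \ref{single} for $\eta_1$. Next fix $\eta\le\min\{\eta_1,\delta_1/3\}$ with $\eta/\varepsilon$ smaller than a suitable absolute constant, and let $(\ell,\delta)$ be given by the proposition for $\eta$. The proposition remains true when $\ell$ increases and $\delta$ decreases. So we may assume that
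\[
 \delta\le\min\{\eta,\delta_0\},\qquad\ell\ge\max\{2,\ell_1,K_0/\eta^2\}.
\]

\paragraph{Determination of the periods}
Let $u$ and $R$ be as in Theorem \ref{main}. Put
\[
 \omega(t)=\|G_+\|_{L^2(-\ell t,-t/\ell)},\qquad Q=\{t>\ell R:\omega(t)<\delta\}.
\]
The set $Q$ is open and contains all large times. Condition \eqref{quiet} holds on its closure $\overline Q$. So for $t\in\overline Q$ there is a unique integer $J(t)\ge0$ with
\begin{equation}\label{level}
 |e(t)-J(t)E_W|\le\eta^2 .
\end{equation}
The function $e$ is continuous, non-increasing and at most $E_0$. Hence $J$ is locally constant, non-increasing and bounded on $\overline Q$. Let $J_1>\dots>J_m$ be its values. Let $a_k$ and $b_k$ be the infimum and the supremum of the nonempty open set $\{t\in Q:J(t)=J_k\}$. Then $a_k<b_k$, $b_m=\infty$, and $J=J_k$ at the finite endpoints. In particular $b_k<a_{k+1}$.

\paragraph{Collision and preparation periods}
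By \eqref{level}, with a passage to the limit when $b_k=\infty$,
\begin{equation}\label{flux}
 \sigma_4\|G_+\|^2_{L^2(-b_k,-a_k)}\le2\eta^2,\qquad\Big|\sigma_4\|G_+\|^2_{L^2(-a_{k+1},-b_k)}-(J_k-J_{k+1})E_W\Big|\le2\eta^2 .
\end{equation}
Since $Q\subset\bigcup_k(a_k,b_k)$, we have $\omega\ge\delta$ on each $[b_k,a_{k+1}]$, and also on $[\ell R,a_1]$ if $a_1>\ell R$. The windows $(-\ell t,-t/\ell)$ at the times $t=\ell^{2j}t'$, $j\ge0$, are disjoint, and $\|G_+\|_{L^2}^2\le K_0$. So every interval $[t',t'']$ on which $\omega\ge\delta$ satisfies $t''\le\ell^{2K_0/\delta^2}t'$. This proves (b) and (c) with $L=\ell^{1+2K_0/\delta^2}$.

\paragraph{Soliton resolution in stable periods}
We have $\omega\le\delta$ at the finite endpoints of $[a_k,b_k]$. Together with \eqref{flux} this gives
\begin{equation}\label{window}
 \|G_+\|_{L^2(-\ell b_k,-a_k/\ell)}\le2\delta+\eta\le3\eta\le\delta_1 .
\end{equation}
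So every finite $t\in[a_k,b_k]$ satisfies \eqref{quiet} with $(\ell_1,\delta_1)$, and Proposition \ref{single} applies at $t$ with accuracy $\eta_1$. The number of bubbles is $J_k$, because $|e(t)-J_kE_W|\le\eta^2$ by monotonicity. Let $v_k$ be the free wave with profile $G_+\mathbf 1_{(-b_k,\infty)}$. By \eqref{flux}, $\|\vec v_k-\vec v^{\,[t]}\|_\Hc\le2\eta$. We thus obtain the decomposition in (a) with an error at most $3\eta_1\le\varepsilon$, and with signs that might depend on $t$.

To see that they do not, let $\Phi=r^{3/2}W$. This function increases up to $r=\sqrt{15}$, decreases afterwards, and is $O(\min\{r,1/r\}^{3/2})$. At each $r$, all terms but one of the sum $\sum_j\zeta_j\Phi(r/\lambda_j)$ therefore add up to $O(\eta_1^{3/4})$. By \eqref{hardy} and the continuity of $\vec u-\vec v_k$, the sums that belong to two nearby times differ by $O(\eta_1)$, uniformly in $r$. Evaluate them at $r=\sqrt{15}\,\lambda_j$. As $\eta_1$ is small, each bubble at the first time has a partner at the second time, with the same sign and with a scale within a factor $2$. There are $J_k$ well separated scales at both times, so the partner of the $j$-th bubble is the $j$-th bubble. The signs are thus locally constant, and hence constant, on $[a_k,b_k]$.

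\paragraph{The free waves}
Write $v_k=v'+v''$, where $v'$ has profile $G_+\mathbf 1_{[-a_k/\ell,a_k/\ell]}$. Since $a_k/\ell\ge R$, Lemma \ref{radiation} and \eqref{window} show that the profile of $v''$ has $L^2$ norm $O(\eta)$. So the energy norm and the Strichartz norm of $v''$ are $O(\eta)$. The wave $v'$ vanishes for $|x|<t-a_k/\ell$, which proves the last estimate in (a). For $t\ge a_k$ it is supported in $r\ge t/2$, and $|v'|\lesssim(K_0a_k/\ell)^{1/2}r^{-2}$ by \eqref{free}. Hence $\|v'(t)\|_{L^{14/3}}\lesssim(K_0a_k/\ell)^{1/2}t^{-13/14}$, and
\[
 \|v'\|_{L^{7/3}L^{14/3}([a_k,\infty)\times\Rm^5)}\lesssim(K_0/\ell)^{1/2}\le\eta .
\]
The implicit constants in this paragraph are absolute, so the bounds are at most $\varepsilon$ by the choice of $\eta$. This completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{chs} X. Chen, J. Holmer and S. Shen. ``Radiation and persistent shape dynamics for the five-dimensional energy-critical nonlinear wave equation.'' \textit{arXiv preprint} 2611.17243.

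\bibitem{cdkm} C. Collot, T. Duyckaerts, C. E. Kenig and F. Merle. ``On classification of non-radiative solutions for various energy-critical wave equations.'' \textit{Advances in Mathematics} 434(2023), Paper No. 109337.

\bibitem{dkm3d} T. Duyckaerts, C. E. Kenig and F. Merle. ``Classification of radial solutions of the focusing, energy-critical wave equation.'' \textit{Cambridge Journal of Mathematics} 1(2013): 75--144.

\bibitem{dkmdecay} T. Duyckaerts, C. E. Kenig and F. Merle. ``Decay estimates for nonradiative solutions of the energy-critical focusing wave equation.'' \textit{Journal of Geometric Analysis} 31(2021): 7036--7074.

\bibitem{dkmodd} T. Duyckaerts, C. E. Kenig and F. Merle. ``Soliton resolution for the radial critical wave equation in all odd space dimensions.'' \textit{Acta Mathematica} 230(2023): 1--92.

\bibitem{gv} J. Ginibre and G. Velo. ``Generalized Strichartz inequalities for the wave equation.'' \textit{Journal of Functional Analysis} 133(1995): 50--68.

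\bibitem{jl} J. Jendrej and A. Lawrie. ``Soliton resolution for the energy-critical nonlinear wave equation in the radial case.'' \textit{Annals of PDE} 9(2023), Paper No. 18.

\bibitem{jk} H. Jia and C. E. Kenig. ``Asymptotic decomposition for semilinear wave and equivariant wave map equations.'' \textit{American Journal of Mathematics} 139(2017): 1521--1603.

\bibitem{kls} C. E. Kenig, A. Lawrie and W. Schlag. ``Relaxation of wave maps exterior to a ball to harmonic maps for all data.'' \textit{Geometric and Functional Analysis} 24(2014): 610--647.

\bibitem{km} C. E. Kenig and F. Merle. ``Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation.'' \textit{Acta Mathematica} 201(2008): 147--212.

\bibitem{levine} H. Levine. ``Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+F(u)$.'' \textit{Transactions of the American Mathematical Society} 192(1974): 1--21.

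\bibitem{lsw} L. Li, R. Shen and L. Wei. ``Explicit formula of radiation fields of free waves with applications on channel of energy.'' \textit{Analysis \& PDE} 17(2024): 723--748.

\bibitem{mp} E. Mitidieri and S. I. Pohozaev. ``A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities.'' \textit{Proceedings of the Steklov Institute of Mathematics} 234(2001): 1--362.

\bibitem{rodriguez} C. Rodriguez. ``Profiles for the radial focusing energy-critical wave equation in odd dimensions.'' \textit{Advances in Differential Equations} 21(2016): 505--570.

\bibitem{shenchar} R. Shen. ``Long time behaviour of finite-energy radial solutions to energy subcritical wave equation in higher dimensions.'' \textit{arXiv preprint} 1912.12913.

\bibitem{shen3d} R. Shen. ``Dynamics of 3D focusing, energy-critical wave equation with radial data.'' \textit{arXiv preprint} 2507.00391.

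\bibitem{shen5d} R. Shen. ``Non-radiative solutions and long-time dynamics of 5D focusing energy-critical wave equation in the radial case.'' \textit{arXiv preprint} 2511.22835.

\bibitem{struwe} M. Struwe. ``A global compactness result for elliptic boundary value problems involving limiting nonlinearities.'' \textit{Mathematische Zeitschrift} 187(1984): 511--517.

\bibitem{zhang} C. Zhang. ``Classification of pure multi-bubble solutions for the radial energy critical wave equation in dimensions four and five.'' \textit{arXiv preprint} 2612.29592.

\end{thebibliography}
\end{document}
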